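\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Faster Approximation Schemes for Variants of $k$-means Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandyapadhyay and Varadarajan gave a PTAS for facility location with squared distances, and a bi-criteria scheme for $k$-means, in $\R^d$ for fixed $d$. The fastest schemes known today for these problems are due to Cohen-Addad, Karthik, Saulpic and Schwiegelshohn. They are randomized and take time $2^{\tilde O(1/\eps^{d-1})}\,n\log^{O(1)}n$, where $\tilde O$ hides powers of $\log(1/\eps)$. Those authors asked whether time $2^{O(1/\eps^{d-1})}n^{O(1)}$ is possible.

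We show that it is. For every fixed $d\ge2$ we give deterministic $(1+\eps)$-approximation algorithms for both problems, and for $k$-median, that run in time $2^{O(1/\eps^{d-1})}\,n\log^{O(1)}n$. The algorithms for $k$-means and $k$-median use at most $k$ centers. The main new tool is a way to store the distance function on the boundary of a quadtree cell in $O(1/\eps^{d-1})$ bits, so that the expected errors at different levels form a geometric series. We also extend the matching Gap-ETH lower bound from discrete $k$-means to continuous $k$-means and to facility location with squared distances.
\end{abstract}

\section{Introduction}

Clustering asks for a few representative points that summarize a data set, and $k$-means is its most widely used formulation. The input is a multiset $C$ of $n$ points in $\R^d$, called \emph{clients}, and an integer $k$. The task is to choose a set $S\subset\R^d$ of at most $k$ \emph{centers} minimizing
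\[
\sum_{p\in C}\dist(p,S)^2,\qquad\text{where }\dist(p,S)=\min_{c\in S}\|p-c\|.
\]
Without the squares this is \emph{$k$-median}. The $k$-means problem is NP-hard in the plane \cite{MNV} and APX-hard when $d$ is part of the input \cite{ACKS}. To separate the effect of the squares from that of the bound on $|S|$, Bandyapadhyay and Varadarajan \cite{BV} studied the following problem.

\medskip\noindent\textbf{Sum of Squares Facility Location (SOS-FL).} The input is a multiset $C$ of clients in $\R^d$ and an opening cost $f>0$. The task is to choose a finite set $S\subset\R^d$ minimizing $f|S|+\sum_{p\in C}\dist(p,S)^2$.

\medskip
They proved that, for fixed $d$, local search is a PTAS for SOS-FL. For $k$-means they obtained cost $(1+\eps)\OPT$ with $(1+\eps)k$ centers. Friggstad, Rezapour and Salavatipour \cite{FRS} and Cohen-Addad, Klein and Mathieu \cite{CKM} then showed that the extra centers are not needed. In all these algorithms the exponent of $n$ grows with $1/\eps$. Cohen-Addad \cite{CA} reduced the running time to $nk(\log n)^{(d/\eps)^{O(d)}}$, and Cohen-Addad, Feldmann and Saulpic \cite{CFS} reduced it to $2^{(1/\eps)^{O(d^2)}}n\log^{O(1)}n$.

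The best bound so far is $2^{\tilde O(1/\eps^{d-1})}n\log^{O(1)}n$, by a randomized algorithm of Cohen-Addad, Karthik, Saulpic and Schwiegelshohn \cite{CKSS}, which also extends to facility location. They also consider the \emph{discrete} problems, where centers must come from a given list of candidates. For discrete $k$-means and $k$-median they show that the Gap Exponential Time Hypothesis (Gap-ETH) excludes time $2^{o(1/\eps^{d-1})}n^{O(1)}$. The first half of their Question~1.1 remained open:

\begin{quote}
Can $k$-means and $k$-median in $\R^d$ be $(1+\eps)$-approximated in time $2^{O(1/\eps^{d-1})}n^{O(1)}$?
\end{quote}

\noindent We answer it affirmatively, with a near-linear dependence on $n$ and without randomness.

\medskip\noindent\textbf{Quadtrees and Portals.} The fastest schemes descend from Arora's method \cite{Arora}, which was applied to $k$-median in \cite{ARR,KR}. One builds a randomly shifted quadtree, routes connections through \emph{portals} on the cell boundaries, and runs a dynamic program whose cost is exponential in the number of portals per cell. Squared distances are an obstacle, because a short connection that crosses the boundary of a very large cell suffers a huge detour. The remedy of \cite{CFS} uses a known approximate solution $A$: a badly cut client is moved to its center in $A$, and a badly cut center of $A$ is opened. After that, about $\log(1/\eps)$ levels of the tree still matter for each client. With portal spacing $\delta L$ on cells of side $L$, each of these levels contributes an expected relative error of order $\delta$. This is why \cite{CKSS} needs $(\log(1/\eps)/\eps)^{d-1}$ portals. For Euclidean TSP, Kisfaludi-Bak, Nederlof and W\k{e}grzycki \cite{KNW} reached the exponent $O(1/\eps^{d-1})$ by adapting the portal density to the number of crossings of the tour.

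\subsection{Our Results and Techniques}

Fix $d\ge2$. We give deterministic $(1+\eps)$-approximation algorithms with running time
\[
2^{O(1/\eps^{d-1})}\;n\log^{O(1)}n
\]
for SOS-FL (Theorem~\ref{th:fl}) and for $k$-means with at most $k$ centers (Theorem~\ref{th:km}). Both theorems hold in the continuous and the discrete setting. They also hold with any fixed positive integer power of the distance in place of the square, so they cover $k$-median.

For discrete $k$-means and $k$-median, the exponent matches the lower bound of \cite{CKSS} up to a constant factor. Theorem~\ref{th:lb} gives the same lower bound for the two continuous problems of \cite{BV}. Refutations of ETH have recently been claimed (see the discussion in \cite{Bartlmae}), and we take no position on them. We state Theorem~\ref{th:lb} as a reduction, which is valid in either case. The algorithms rely on no hypothesis.

Our improvement comes from storing distances at different portals with different precision. Let $h=\delta L$ be the portal spacing, where $\delta=\Theta(\eps)$. At a portal that lies on the coarser grid of spacing $\sigma\ge h$, we round distances to multiples of $h^2/\sigma$. The precise portals are sparse, so a cell still needs only $O(1/\delta^{d-1})$ bits. Now suppose a connection crosses the boundary at distance $\gamma\gg h$ from both of its ends. Moving the crossing point by $\sigma$ lengthens the connection by only $O(\sigma^2/\gamma)$, so it can afford to use a distant, precise portal. Balancing the two errors gives $h(h/\gamma)^{1/3}$ in place of $h$, and this makes the sum over the levels converge. One such crossing per connection suffices, because a short segment rarely crosses two boundaries of large cells.

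The other ingredients have earlier sources. The treatment of badly cut clients and centers, and the repeated improvement of a starting solution, follow \cite{CFS}. Combining that treatment with an average over levels is from \cite{CKSS}. To keep the number of centers at most $k$ we use a bijection built from the nearest-center map of \cite{GT,CFS}. Using a small odd number of shifts is an idea of Chan \cite{Chan}. Encoding a Lipschitz function by differences is classical \cite{KT}, as is the gain from second-order errors in convex approximation \cite{Dudley}. Section~\ref{sec:fl} treats SOS-FL, Section~\ref{sec:km} treats $k$-means, and Section~\ref{sec:lb} contains the lower bound.

\section{PTAS for Sum of Squares Facility Location}\label{sec:fl}

Fix integers $d\ge2$ and $z\ge1$. Hidden constants depend only on $d$ and $z$, and we assume that $\eps$ is below a small constant. We count operations on a real RAM with floor and square root. In the discrete setting, $n$ bounds the number of clients plus candidates. Let
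\[
\cost(S)=f|S|+\sum_{p\in C}\dist(p,S)^z .
\]
In the \emph{facility location problem}, $f>0$ and every nonempty set of candidates is feasible. In the \emph{$k$-clustering problem}, $f=0$ and feasibility also requires $|S|\le k$. For $z=2$ these are SOS-FL and $k$-means. Everything in this section applies to both problems, except Lemma~\ref{lem:fl} and Theorem~\ref{th:fl}.

\subsection{The Algorithm}

We start with a routine reduction, proved in Section~\ref{sec:prep}.

\begin{lemma}\label{lem:prep}
In time $\eps^{-O(1)}n\log^{O(1)}n$, and at the loss of a factor $1+O(\eps)$, either problem reduces to a discrete instance with at most $n$ clients and $m=O(\eps^{-d}n\log(n/\eps))$ distinct candidates. All of them lie in $\Z^d\cap[0,\Delta)^d$, where $\Delta=(n/\eps)^{O(1)}$ is a power of two. The reduction also gives a feasible solution $A_0$ of cost $O(n)\cdot\OPT$.
\end{lemma}

We call the clients and candidates of this instance \emph{input points}. Let $\delta=\Theta(\eps)$ be a sufficiently small power of two. (Powers of two may have negative exponents.) Then $N=1+1/\delta$ is an odd integer.

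\medskip\noindent\textbf{The quadtree.} A \emph{shift} is a vector $v\in\frac{\Delta}{N}\{0,\dots,N-1\}^d$. Given $v$, translate all input points by $v$. The \emph{cells} are the cubes $Lj+[0,L)^d$ contained in $[0,2\Delta)^d$, where $j\in\Z^d$ and $L\in\{1,2,4,\dots,2\Delta\}$. They form a tree in which two input points share a leaf only if they coincide.

An \emph{$L$-wall} is a hyperplane $x_i=jL$ with $j\in\Z$. It \emph{separates} $p$ and $c$ if $\min\{p_i,c_i\}<jL\le\max\{p_i,c_i\}$. For distinct input points $p,c$, let $\Lambda(p,c)$ be the largest cell side $L$ for which some $L$-wall separates them, and let $\Lambda(p,p)=0$. The smallest cell containing two distinct input points $p,c$ has side $2\Lambda(p,c)$. Hence
\begin{equation}\label{eq:ultra}
\Lambda(p,c)\le\max\{\Lambda(p,a),\Lambda(a,c)\}\quad\text{for all input points }p,a,c.
\end{equation}

\noindent\textbf{Tables.} The \emph{portals} of a cell $Q$ of side $L$ are the points of $\partial Q\cap(\delta L\Z)^d$. For a portal $x$, let $\sigma_Q(x)$ be the largest power of two $\sigma\le L$ with $x\in(\sigma\Z)^d$. The \emph{table} $[\phi]_Q$ of a function $\phi$ assigns to each portal $x$ the value
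\[
\phi(x)\ \text{ rounded up to a multiple of }\ \frac{(\delta L)^2}{\sigma_Q(x)} .
\]
A table $T$ defines a $1$-Lipschitz function $\overline T(y)=\min_x\,(T(x)+\|x-y\|)$ on $\R^d$, where $x$ ranges over the portals. If $\phi$ is $1$-Lipschitz and $T=[\phi]_Q$, then $\overline T\ge\phi$.

\medskip\noindent\textbf{Distance estimates.} Let $S$ be a nonempty set of candidates. A cell is \emph{occupied} if it contains a point of $S$. For each occupied cell $Q$ we define a function $\phi_Q$ and an \emph{inner table} $I_Q=[\phi_Q]_Q$, from the leaves upward:
\[
\phi_Q(y)=\begin{cases}\|y-c\|&\text{if $Q$ is a leaf containing $c\in S$,}\\
\min\{\overline{I_{Q'}}(y): Q'\text{ an occupied child of }Q\}&\text{otherwise.}\end{cases}
\]
Next we define functions $\psi_Q$ from the root downward. At the root, $\psi_Q=\phi_Q$. An occupied cell $Q$ with parent $R$ has the \emph{outer table} $E_Q=[\psi_R]_Q$, and
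\[
\psi_Q=\min\{\phi_Q,\overline{E_Q}\}.
\]
By induction, all these functions are $1$-Lipschitz and at least $\dist(\cdot,S)$. For an input point $p$, let $Q(p)$ be the smallest occupied cell containing $p$, and put $D_S(p)=\psi_{Q(p)}(p)$.

\medskip\noindent\textbf{Charges.} Let $A$ be the current solution. For each client $p$, choose $a(p)\in A$, independently of the shift, such that $s_p=\|p-a(p)\|\le2\,\dist(p,A)$. This takes $O((n+m)\log m)$ deterministic time by approximate nearest neighbor search \cite{AMNSW}. We say that $p$ is \emph{relocated} if $\Lambda(p,a(p))>s_p/\delta$. The \emph{charge} of $p$ is
\[
\chi_S(p)=\begin{cases}s_p+D_S(a(p))&\text{if $p$ is relocated,}\\ D_S(p)&\text{otherwise.}\end{cases}
\]
Let $W_v(S)=f|S|+\sum_{p\in C}\chi_S(p)^z$. By the triangle inequality, $W_v(S)\ge\cost(S)$. Algorithm~\ref{alg} repeatedly replaces $A$ by an approximate minimizer of this upper bound.

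\begin{algorithm}[ht]
\caption{Iterated Improvement}\label{alg}
\begin{algorithmic}[1]
\REQUIRE The instance and the solution $A_0$ from Lemma~\ref{lem:prep}.
\ENSURE A feasible solution.
\STATE $A\leftarrow A_0$
\FOR{$\lceil\log_2(n/\delta)\rceil$ rounds}
  \STATE Compute $a(p)\in A$ for every client $p$
  \FOR{each of the $N^d$ shifts $v$}
    \STATE Find a feasible $S_v$ with $W_v(S_v)\le(1+\delta)\min_{S\text{ feasible}}W_v(S)$, by Lemma~\ref{lem:dp}
  \ENDFOR
  \STATE $A\leftarrow$ a set $S_v$ for which $W_v(S_v)$ is smallest
\ENDFOR
\RETURN $A$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Algorithm}

We first show that there are few tables, so that $W_v$ can be minimized by dynamic programming. We then bound the error of $D_S$, and finally exhibit a solution for which $W_v$ is small on average.

Put $\beta=2\sqrt d+1$. Let $\lfloor y\rfloor_\sigma$ be the point obtained by rounding each coordinate of $y$ down to a multiple of $\sigma$.

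\begin{obs}\label{obs:round}
Let $Q$ be a cell of side $L$, let $y\in\partial Q$, and let $T=[\phi]_Q$ for a $1$-Lipschitz function $\phi$.
\begin{enumerate}
\item If $\sigma\in[\delta L,L]$ is a power of two, then $x=\lfloor y\rfloor_\sigma$ is a portal of $Q$ with $\sigma_Q(x)\ge\sigma$. Moreover, $\|x-y\|\le\sqrt d\,\sigma$ and $\overline T(x)\le\phi(x)+(\delta L)^2/\sigma$.
\item $\overline T(y)\le\phi(y)+\beta\delta L$.
\end{enumerate}
\end{obs}

\begin{proof}
The corners of $Q$ lie in $(\sigma\Z)^d$. So rounding keeps $y$ in the closure of $Q$ and on every facet that contains $y$. This gives the first statement. For the second, take $\sigma=\delta L$ and use that both $\overline T$ and $\phi$ are $1$-Lipschitz.
\end{proof}

\subsubsection{The Dynamic Program}

For an occupied cell $Q$ of side $L$ we have $\psi_Q\le\phi_Q\le\beta L$ on the closure of $Q$. This is clear at a leaf. At any other cell, induction and any portal of an occupied child give $\phi_Q\le\beta L/2+\delta L/2+\sqrt d\,L\le\beta L$. Consequently the next lemma covers all inner and outer tables.

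\begin{lemma}\label{lem:count}
For a cell $Q$ of side $L$, one can list in time $2^{O(1/\delta^{d-1})}$ a family $\T_Q$ of nonnegative tables that contains $[\phi]_Q$ for every $1$-Lipschitz function $\phi$ with $0\le\phi\le2\beta L$ on $\partial Q$.
\end{lemma}

\begin{proof}
We choose the entries of $T=[\phi]_Q$ in order of decreasing $\sigma_Q$. The portals with $\sigma_Q=L$ are the $2^d$ corners, and each has $O(1/\delta^2)$ possible values.

Now let $\sigma=\sigma_Q(x)=2^j\delta L<L$. The portal $x'=\lfloor x\rfloor_{2\sigma}$ precedes $x$, and $\|x-x'\|\le\sqrt d\,\sigma$. Every rounding error lies in $[0,\delta L)$, so $|T(x)-T(x')|\le(\sqrt d+1)\sigma$. Since $T(x)$ is a multiple of $\sigma/4^j$, it has $O(4^j)$ possible values once $T(x')$ is known. There are $O((2^j\delta)^{1-d})$ portals with this value of $j$. Let $\T_Q$ consist of all nonnegative tables generated by these choices. As $d\ge2$,
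\[
\log|\T_Q|\le O(\log(1/\delta))+\sum_{j\ge0}O(j+1)\,(2^j\delta)^{1-d}=O(1/\delta^{d-1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dp}
Given $v$ and the points $a(p)$, a feasible set $S$ with $W_v(S)$ at most $1+\delta$ times the minimum can be computed, together with $W_v(S)$, in time $2^{O(1/\delta^{d-1})}(n+m)\log^{O(1)}(n\Delta)$.
\end{lemma}

\begin{proof}
Say that a client $p$ \emph{belongs} to $Q$ if $Q$ contains the point at which its charge is evaluated, namely $a(p)$ if $p$ is relocated and $p$ otherwise. Suppose $X=S\cap Q$ is nonempty. Then $I_Q$ depends only on $X$. The charges of the clients belonging to $Q$ depend only on $X$ and $E_Q$. Write $w(X,E_Q)$ for the sum of their $z$-th powers.

For each cell $Q$ that contains a candidate, and each $(I,E)\in\T_Q^2$, we compute a list of pairs $(|X|,w(X,E))$. Here $X$ ranges over nonempty sets of candidates in $Q$ with inner table $I$, and each pair carries pointers from which $X$ can be recovered. At the root, $E$ is omitted. At a leaf there is only one set $X$.

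At an internal cell we try every $E$, every nonempty set of children to be occupied, and every choice of inner tables for these children that have nonempty lists. These data determine $\phi_Q$, $I$ and $\psi_Q$. They therefore determine the outer tables of the occupied children, and the charges of the clients belonging to the other children. Let $w_0$ be the sum of the $z$-th powers of these charges. Starting from the pair $(0,w_0)$, we add the appropriate lists of the occupied children one at a time, forming all pairwise sums. The list for $(I,E)$ is the union of the results over all choices that produce $I$. So far the recurrence is exact.

To keep the lists short, let $J=\log_2\Delta+2$ be the number of levels and let $\xi=\delta/(2^{d+2}J)$. After each addition of lists and after the union, group the pairs by $\lfloor\log_{1+\xi}w\rfloor$, with a separate group for $w=0$. Keep one pair with the smallest $|X|$ from each group. Nonzero table entries are at least $\delta^2$, and all coordinates of portals and input points are multiples of $\delta/N$. So a nonzero charge lies between $\delta^2/2$ and $O(\Delta)$, and each list has length $O(\xi^{-1}\log(n\Delta/\delta))$.

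Each level involves at most $2^d+1$ successive trimmings. By induction on the level, for every nonempty set $S$ of candidates some root list contains a set $S'$ with $|S'|\le|S|$ and
\[
w(S')\le(1+\xi)^{(2^d+1)J}w(S)\le(1+\delta)w(S).
\]
We return the feasible set in the root lists that minimizes $f|S'|+w(S')$. There are at most $mJ$ cells to process, and each client belongs to $J$ cells. By Lemma~\ref{lem:count}, we try $2^{O(1/\delta^{d-1})}$ choices per cell. The time bound follows.
\end{proof}

\subsubsection{Routing through Portals}

In the next two lemmas the shift is fixed, $p$ is an input point, and $c\in S$. We write $r=\|p-c\|$ and $\Lambda=\Lambda(p,c)$. The first lemma is the usual portal estimate.

\begin{lemma}\label{lem:first}
$D_S(p)\le r+4\beta\delta\Lambda$.
\end{lemma}

\begin{proof}
We begin with two claims, which we will use again later.

\begin{claim}\label{cl:up}
Let $Q$ be the cell of side $L$ containing $c$, and let $y$ be a point not in the interior of $Q$. Then $\phi_Q(y)\le\|y-c\|+\beta\delta L$ and $\overline{I_Q}(y)\le\|y-c\|+2\beta\delta L$.
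\end{claim}

\begin{proof}
The first bound holds at a leaf. Assume it holds for $Q$. The segment $cy$ contains a point $u\in\partial Q$, and Observation~\ref{obs:round} gives
\[
\overline{I_Q}(y)\le\overline{I_Q}(u)+\|u-y\|\le\phi_Q(u)+\beta\delta L+\|u-y\|\le\|y-c\|+2\beta\delta L.
\]
This is the second bound for $Q$, and it implies the first bound for the parent of $Q$.
\end{proof}

\begin{claim}\label{cl:down}
Let $R$ be an occupied cell of side $L$ containing $p$. Let $y$ be a point not in the interior of the child of $R$ that contains $p$ (any point, if $R$ is a leaf). Then $D_S(p)\le\psi_R(y)+\|y-p\|+\beta\delta L$.
\end{claim}

\begin{proof}
If $R=Q(p)$, this holds because $\psi_R$ is $1$-Lipschitz. Otherwise the child $Q$ containing $p$ is occupied, and the segment $py$ contains a point $u\in\partial Q$. By induction, $D_S(p)\le\psi_Q(u)+\|u-p\|+\beta\delta L/2$. By Observation~\ref{obs:round},
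\[
\psi_Q(u)\le\overline{E_Q}(u)\le\psi_R(u)+\beta\delta L/2\le\psi_R(y)+\|y-u\|+\beta\delta L/2.
\]
The two inequalities together prove the claim.
\end{proof}

If $p=c$, then $D_S(p)=0$. Otherwise let $R$ be the cell of side $2\Lambda$ containing both points, let $Q$ be its child containing $c$, and let $y$ be a point of the segment $cp$ on $\partial Q$. By Claim~\ref{cl:up}, $\psi_R(y)\le\overline{I_Q}(y)\le\|y-c\|+2\beta\delta\Lambda$. Claim~\ref{cl:down} applied to $R$ and $y$ completes the proof.
\end{proof}

The next lemma is where the non-uniform precision of the tables is used. For $p\ne c$, let $M$ be the smallest power of two such that $M\ge r$ and at most one $M$-wall separates $p$ and $c$. If $\Lambda\ge M$, then one and the same hyperplane is the only separating $L$-wall for all powers of two $L\in[M,\Lambda]$. In this case let $y$ be the point where it meets the segment $cp$, and put
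\[
\gamma=\min\{\|y-c\|,\|y-p\|\},\qquad h=\delta\Lambda,\qquad
g=\begin{cases}h&\text{if }\gamma\le h,\\ h\,(h/\gamma)^{1/3}&\text{if }\gamma>h.\end{cases}
\]
If $\Lambda<M$, put $g=0$. Note that $M$ and $g$ do not depend on $S$.

\begin{lemma}\label{lem:second}
If $p\neq c$, then $D_S(p)\le r+O(\delta M+g)$.
\end{lemma}

\begin{proof}
If $\Lambda<M$ or $\gamma\le h$, this follows from Lemma~\ref{lem:first}. So assume $\Lambda\ge M$ and $\gamma>h$. Let $\sigma$ be the power of two with $\sigma\le(h^2\gamma)^{1/3}<2\sigma$. Then $h\le\sigma\le\gamma\le M$. Put $x=\lfloor y\rfloor_\sigma$.

For each power of two $L\in[M,\Lambda]$, the cells of side $L$ containing $c$ and $p$ share a facet, and this facet contains $y$. As $\delta L\le\sigma\le L$, Observation~\ref{obs:round} shows that $x$ is a portal of both cells, and that their tables lose at most $(\delta L)^2/\sigma$ at $x$. Summed over $L$, these losses are at most $\frac43h^2/\sigma$ on each side.

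Let $R$ be the cell of side $2\Lambda$ containing both points. Apply Claim~\ref{cl:up} at $x$ to the cell of side $M$ containing $c$, and then pass up through the inner tables at the single point $x$. This gives
\[
\psi_R(x)\le\phi_R(x)\le\|x-c\|+\beta\delta M+\tfrac43h^2/\sigma .
\]
Let $R'$ be the smallest occupied cell of side at least $M$ that contains $p$. Passing down through the outer tables at $x$ gives $\psi_{R'}(x)\le\psi_R(x)+\frac43h^2/\sigma$. If the side of $R'$ exceeds $M$, then $R'=Q(p)$ and $D_S(p)\le\psi_{R'}(x)+\|x-p\|$. Otherwise $x\in\partial R'$, and Claim~\ref{cl:down} gives the same bound with an extra term $\beta\delta M$. In both cases
\begin{equation}\label{eq:route}
D_S(p)\le\|c-x\|+\|x-p\|+2\beta\delta M+3h^2/\sigma .
\end{equation}

It remains to bound the detour through $x$. Let $u=(p-c)/r$. The inequality $\sqrt{a^2+b}\le a+b/(2a)$, valid for $a>0$ and $b\ge-a^2$, yields
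\begin{align*}
\|x-c\|&\le\|y-c\|+\langle u,x-y\rangle+\|x-y\|^2/(2\gamma),\\
\|x-p\|&\le\|y-p\|-\langle u,x-y\rangle+\|x-y\|^2/(2\gamma).
\end{align*}
The linear terms cancel, so $\|c-x\|+\|x-p\|\le r+d\sigma^2/\gamma$. By the choice of $\sigma$, we have $\sigma^2/\gamma\le g$ and $h^2/\sigma\le2g$. Substituting in \eqref{eq:route} proves the lemma.
\end{proof}

From now on, probabilities and expectations refer to a uniformly random shift.

\begin{obs}\label{obs:prob}
The following statements hold.
\begin{enumerate}
\item Let $L\le\Delta$ be a cell side, and translate a fixed segment of length at most $\ell$ by $v$. For each axis $i$, the probability that the segment meets an $L$-wall orthogonal to that axis is at most $\ell/L+\delta$. These events are independent for different axes.
\item For input points $p,c$ and $\lambda\ge\|p-c\|$, we have $\Pr[\Lambda(p,c)>\lambda/\delta]\le2d\delta$.
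\end{enumerate}
\end{obs}

\begin{proof}
The power of two $\Delta/L$ is invertible modulo the odd number $N$. Hence $v_i\bmod L$ is uniform on $N$ equally spaced points, independently for each $i$. An interval of length $\ell$ contains at most $\ell N/L+1$ of them, and $1/N<\delta$. This proves the first statement. The second is trivial if $p=c$ or $\lambda/\delta\ge\Delta$. Otherwise apply the first statement with the smallest power of two $L>\lambda/\delta$.
\end{proof}

\begin{lemma}\label{lem:expect}
Let $p,c$ be input points and $\lambda\ge r=\|p-c\|$. There is a nonnegative function $e$ of the shift, with $\E[e]=O(\delta\lambda)$, such that $D_S(p)\le r+e$ whenever $c\in S$ and $\Lambda(p,c)\le\lambda/\delta$.
\end{lemma}

\begin{proof}
If $p=c$, take $e=0$. Otherwise let $e$ be the error term $O(\delta M+g)$ of Lemma~\ref{lem:second} when $\Lambda\le\lambda/\delta$, and zero for the other shifts. All sums below range over powers of two.

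Consider the term $\delta M$. Either $M<2r$, or $M=2L$ where $r\le L\le\Lambda$ and two $L$-walls separate $p$ and $c$. Since $L\ge r$, these two walls are orthogonal to different axes. By Observation~\ref{obs:prob}, the contribution of $\delta M$ to the expectation is at most
\[
2\delta r+\sum_{r\le L\le\lambda/\delta}2\delta L\cdot d^2\Bigl(\frac rL+\delta\Bigr)^2=O(\delta r+\delta^2\lambda)=O(\delta\lambda).
\]

Now consider $g$. Fix a cell side $L\le\lambda/\delta$, let $h=\delta L$, and suppose $\Lambda=L\ge M$. Let $t$ be the smallest power of two with $t\ge\max\{h,\gamma\}$. Either $t=h$ or $t<2\gamma\le r$, so $t\le\lambda$. Also $g\le2h(h/t)^{1/3}$. For given $L$ and $t$, this situation requires an $L$-wall to meet the segment $cp$ within distance $t$ of one of its ends. That has probability at most $2d(t/L+\delta)\le4d\delta\,t/h$. So the contribution of $g$ is at most
\[
\sum_{h\le\lambda}\ \sum_{h\le t\le\lambda}8d\delta\,h^{1/3}t^{2/3}
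=O\Bigl(\delta\lambda^{2/3}\sum_{h\le\lambda}h^{1/3}\Bigr)=O(\delta\lambda).\qedhere
\]
\end{proof}

\subsubsection{Approximation Bound}

Fix an optimal solution $\Op$ and the current solution $A$. For a candidate $a$, let $\rho_a=\dist(a,\Op)$.

\begin{definition}\label{def:well}
A set $S$ of candidates, depending on the shift, is \emph{well placed} if
\begin{enumerate}
\item[(a)] each point of $\Op$ belongs to $S$ with probability $1-O(\delta)$, and
\item[(b)] for every shift and every $a\in A$, some $c\in S$ has $\|a-c\|\le3\rho_a$ and $\Lambda(a,c)\le3\rho_a/\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:well}
If $S$ is well placed, then $\E\bigl[\sum_{p\in C}\chi_S(p)^z\bigr]\le\sum_{p\in C}\dist(p,\Op)^z+O(\delta)\,\cost(A)$.
\end{lemma}

\begin{proof}
Fix a client $p$ and a nearest point $o\in\Op$. Put $r=\|p-o\|$, $a=a(p)$ and $\lambda_p=r+s_p$. Then $\rho_a\le\lambda_p$.

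We first show that $\chi_S(p)\le K\lambda_p$ for every shift, where $K=4+12\beta$. Take $c\in S$ as in (b). If $p$ is relocated, Lemma~\ref{lem:first} applied to $a$ and $c$ gives $\chi_S(p)\le s_p+3\rho_a+12\beta\rho_a\le K\lambda_p$. Otherwise $\Lambda(p,a)\le s_p/\delta$, so $\Lambda(p,c)\le3\lambda_p/\delta$ by \eqref{eq:ultra}. As $\|p-c\|\le4\lambda_p$, Lemma~\ref{lem:first} applied to $p$ and $c$ gives the same bound.

By (a) and Observation~\ref{obs:prob}, with probability $1-O(\delta)$ the client $p$ is not relocated, $o\in S$, and $\Lambda(p,o)\le\lambda_p/\delta$. In that event $\chi_S(p)\le r+e$, with $e$ as in Lemma~\ref{lem:expect}. Writing $x^+=\max\{x,0\}$, we get
\[
\E[(\chi_S(p)-r)^+]\le\E[e]+O(\delta)K\lambda_p=O(\delta\lambda_p).
\]
Since $\chi_S(p)^z\le r^z+z(K\lambda_p)^{z-1}(\chi_S(p)-r)^+$, it follows that $\E[\chi_S(p)^z]\le r^z+O(\delta\lambda_p^z)$. Sum over $p$, using $\sum_p\lambda_p^z=O(\OPT+\cost(A))=O(\cost(A))$.
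\end{proof}

\begin{lemma}\label{lem:fl}
For facility location, there are a shift $v$ and a feasible set $S$ with $W_v(S)\le\OPT+O(\delta)\,\cost(A)$.
\end{lemma}

\begin{proof}
For each $a\in A$ fix a nearest point $o(a)\in\Op$. Let
\[
S=\Op\cup\{a\in A:\Lambda(a,o(a))>\rho_a/\delta\}.
\]
This set is well placed: in (b), take $c=a$ if $a\in S$ and $c=o(a)$ otherwise. By Observation~\ref{obs:prob}, $\E[f|S|]\le f|\Op|+2d\delta f|A|$. Together with Lemma~\ref{lem:well}, this gives $\E[W_v(S)]\le\OPT+O(\delta)\cost(A)$. Some shift is at least as good as the average.
\end{proof}

Recall that $\cost\le W_v$ and $\OPT\le\cost(A)$. So there is a constant $K'$ such that each round of Algorithm~\ref{alg} replaces $A$ by a solution $A'$ with
\begin{equation}\label{eq:round}
\cost(A')\le\OPT+K'\delta\,\cost(A).
\end{equation}
Choose $\delta$ with $K'\delta\le1/2$. After $i$ rounds the cost is at most $\OPT/(1-K'\delta)+2^{-i}\cost(A_0)$. For $i=\lceil\log_2(n/\delta)\rceil$ this is $(1+O(\delta))\OPT$. The algorithm invokes Lemma~\ref{lem:dp} a total of $O(\delta^{-d}\log(n/\delta))$ times, and powers of $1/\eps$ are absorbed by $2^{O(1/\eps^{d-1})}$. Rescaling $\eps$ by a constant, we obtain our first theorem.

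\begin{theorem}\label{th:fl}
For fixed $d\ge2$, a deterministic algorithm computes a $(1+\eps)$-approximation for SOS-FL in $\R^d$ in time $2^{O(1/\eps^{d-1})}n\log^{O(1)}n$. The same holds for the discrete problem and for every fixed integer exponent $z\ge1$.
\end{theorem}

\subsubsection{Proof of Lemma~\ref{lem:prep}}\label{sec:prep}

\begin{proof}
We first find a number $U$ and a solution $A_0$ with
\[
(U/2)^z\le\OPT\le\cost(A_0)\le2n(2U)^z .
\]
For each client $p$, let $\nu(p)$ be a $2$-approximate nearest candidate \cite{AMNSW}. In the continuous setting let $\nu(p)=p$. Put $U_0=\max_p\|p-\nu(p)\|$. For facility location, take $U=\max\{U_0,f^{1/z}\}$ and $A_0=\nu(C)$. For $k$-clustering, the algorithm of Feder and Greene \cite{FG} finds in $O(n\log n)$ time a set $C'$ of at most $k$ clients whose covering radius $U_1=\max_p\dist(p,C')$ is at most twice that of any $k$ points of $\R^d$. Take $U=\max\{U_0,U_1\}$ and $A_0=\nu(C')$. If $U=0$, then $A_0$ is optimal and we stop.

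Let $\theta=\eps U/n$ and $\Gamma=16nU$, so that $\OPT\le(\Gamma/4)^z$. The quantity $\cost(S)^{1/z}$ is the $\ell_z$ norm of the vector formed by $(f|S|)^{1/z}$ and the connection distances. So changing every distance by $O(\theta)$ changes it by $O(\eps)\OPT^{1/z}$.

In the continuous setting we use exponential grids, as in \cite{Mat,HM}. The candidates are the clients and, for every client $p$ and every $t=2^i\theta\le\Gamma$ with $i\ge0$, the points of $(\eps t\Z)^d$ within distance $(1+\sqrt d)t$ of $p$. Let $c$ be a center that serves some client in an optimal solution, and let $s=\dist(c,C)\le\Gamma/4$. The smallest $t\ge s$ provides a candidate within distance $\sqrt d\,\eps(\theta+2s)$ of $c$. Every client of $c$ is at distance at least $s$ from $c$. So restricting to these candidates loses a factor $1+O(\eps)$.

Next, sort the coordinates of the clients and candidates along each axis, and shrink every gap longer than $\Gamma$ to length $\Gamma$. No distance increases, and a distance that is now below $\Gamma$ has not changed. Hence every solution whose new cost is below $\Gamma^z$ has the same cost as before. This includes all near-optimal solutions. Finally, round the coordinates to multiples of $\theta$, keep one candidate per location, translate, and divide lengths by $\theta$ and $f$ by $\theta^z$. The coordinates are now integers of size $O((n+m)\Gamma/\theta)=(n/\eps)^{O(1)}$, and $A_0$ is still an $O(n)$-approximation.
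\end{proof}

\section{PTAS for $k$-means}\label{sec:km}

We now turn to $k$-clustering. We may assume $k\le m$.

\subsection{The Algorithm}

We run Algorithm~\ref{alg} with $f=0$. The bound $|S|\le k$ is enforced at the root of the dynamic program, so every solution produced has at most $k$ centers. The running time is as before.

\subsection{Analysis of the Algorithm}

Only Lemma~\ref{lem:fl} must be replaced, since its proof adds centers to $\Op$. Here we exchange centers instead, using the following lemma. Its proof is given at the end of the section.

\begin{lemma}\label{lem:exch}
Let $A,\Op\subset\R^d$ be sets of the same finite size. There are a bijection $\pi:A\to\Op$ and a map $a\mapsto a'$ from $A$ to $A$ such that, for every $a\in A$, both $a'$ and $\pi(a')$ are within distance $3\,\dist(a,\Op)$ of $a$.
\end{lemma}

\begin{lemma}\label{lem:km}
For $k$-clustering, there are a shift $v$ and a feasible set $S$ with $W_v(S)\le\OPT+O(\delta)\,\cost(A)$.
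\end{lemma}

\begin{proof}
For the analysis, add arbitrary candidates to $A$ and to $\Op$ until both have size $k$, keeping the points $a(p)$ unchanged. The set $\Op$ stays optimal, and condition (b) of Definition~\ref{def:well} for the enlarged $A$ implies it for the original one.

Apply Lemma~\ref{lem:exch}; the two maps do not depend on the shift. Call $a\in A$ \emph{bad} if $\Lambda(a,a')$ or $\Lambda(a,\pi(a'))$ exceeds $3\rho_a/\delta$. By Observation~\ref{obs:prob}, this has probability at most $4d\delta$. Let
\[
S=\{a: a\in A\text{ is bad}\}\cup\{\pi(a): a\in A\text{ is not bad}\}.
\]
Then $|S|\le k$ for every shift. Each point of $\Op$ is $\pi(a)$ for some $a$, and it belongs to $S$ unless $a$ is bad. This proves (a). For (b), take $c=a$ if $a$ is bad. If $a$ is not bad, then both $a'$ and $\pi(a')$ satisfy the two inequalities in (b), and at least one of them is in $S$. So $S$ is well placed, and Lemma~\ref{lem:well} gives $\E[W_v(S)]\le\OPT+O(\delta)\cost(A)$.
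\end{proof}

Thus \eqref{eq:round} holds for $k$-clustering too, and the argument that follows it proves our second theorem.

\begin{theorem}\label{th:km}
For fixed $d\ge2$, a deterministic algorithm computes a $(1+\eps)$-approximation for $k$-means in $\R^d$, with at most $k$ centers, in time $2^{O(1/\eps^{d-1})}n\log^{O(1)}n$. The same holds for the discrete problem and for every fixed integer exponent $z\ge1$, in particular for $k$-median.
\end{theorem}

\subsubsection{Proof of Lemma~\ref{lem:exch}}

\begin{proof}
Assign each point of $\Op$ to a nearest point of $A$. If $b\in A$ receives at least one point, let $\pi(b)$ be the closest point that it receives. This partial map is injective; extend it arbitrarily to a bijection. Given $a\in A$, let $o$ be a nearest point of $\Op$, and let $a'$ be the point to which $o$ is assigned. Then
\[
\|\pi(a')-a'\|\le\|o-a'\|\le\|o-a\|=\dist(a,\Op),
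\]
and the triangle inequality finishes the proof.
\end{proof}

\section{Lower Bound for the Continuous Problems}\label{sec:lb}

In this section $z=2$ and centers may lie anywhere in $\R^d$. For $\eta>0$, the problem \emph{$\eta$-Gap-3SAT} is to distinguish satisfiable 3-CNF formulas with $\mu$ clauses from those in which every assignment violates at least $\eta\mu$ clauses. Gap-ETH \cite{Dinur,MR} asserts that, for some $\eta,\kappa>0$, this cannot be done in time $2^{\kappa\mu}$.

Like \cite{CKSS}, we pass through vertex cover in a graph drawn on a grid. As in \cite{ACKS}, cheap clusters will correspond to stars of the graph. We realize this correspondence in fixed dimension by using the triangular lattice.

\subsection{The Reduction}

Let $\tau(G)$ be the vertex cover number of $G$. A \emph{grid drawing} maps vertices to distinct points of $\Z^d$ and edges to internally disjoint grid paths that avoid the other vertices. The first lemma assembles known reductions.

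\begin{lemma}\label{lem:vc}
Fix $d\ge2$ and $\eta>0$. From an instance of $\eta$-Gap-3SAT one can compute in polynomial time an integer $t$ and a graph $G$ of maximum degree $3$, with a grid drawing in a cube of side $O(\mu^{1/(d-1)})$, such that $\tau(G)=t$ in the satisfiable case and $\tau(G)\ge t+\Omega(\eta\mu)$ in the other case.
\end{lemma}

\begin{proof}
By \cite{PY}, we may pass to a formula with $O(\mu)$ clauses in which every variable occurs $O(1)$ times. Satisfiability is preserved, and in the other case $\Omega(\eta\mu)$ clauses are always violated. Create a vertex for each occurrence of a literal, and join two vertices if they lie in the same clause or are complementary. This graph has bounded degree, and its independence number is the maximum number of simultaneously satisfiable clauses. So it has the required gap.

To \emph{split} a vertex, replace it by a path on three vertices and distribute its edges between the two ends. This increases $\tau$ by exactly one. Subdividing an edge twice is a special case. After $O(\mu)$ splits the maximum degree is $3$.

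For $d\ge3$ we use the cube wiring theorem \cite{dB} in the form given in \cite{KB,CKO}: a bipartite graph with $\ell$ vertices and maximum degree at most $2d$ has a grid drawing in a cube of side $O(\ell^{1/(d-1)})$, computable in polynomial time. Apply it to our graph with each edge subdivided once, and then ignore the new vertices.

For $d=2$, draw the graph in a square of side $O(\mu)$ with transversal crossings allowed, by giving each edge its own row and columns (see \cite{CKO}). Garey, Johnson and Stockmeyer \cite{GJS} construct a fixed planar gadget whose substitution for a crossing increases $\tau$ by a fixed constant. Splitting vertices of the gadget reduces its degrees to at most $3$ and keeps it planar. After refining the grid by a constant factor, we can draw it in place of each crossing. Every step changes $\tau$ by a known amount, which we add to $t$.
\end{proof}

We now construct the clients. Measure squared length by the positive definite form
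\[
q(x)=x_1x_2+\sum_{i=1}^dx_i^2 .
\]
This is Euclidean squared length after the linear map that sends $e_2$ to $\frac12e_1+\frac{\sqrt3}2e_2$ and fixes the other unit vectors $e_i$. Call two points of $\Z^d$ \emph{adjacent} if they differ by $\pm e_i$ or $\pm(e_1-e_2)$. Adjacent points have squared distance $1$. All other pairs of distinct points have squared distance at least $2$.

Take the drawing from Lemma~\ref{lem:vc} and refine the grid by a constant factor. Reroute the edges near each vertex so that they leave it in directions among $-e_1,e_1,e_2$. There is no obstruction in the plane, since we may choose which edge takes which direction. Then scale the drawing by $20$. For each edge, list the lattice points on its path, with three adjustments.
\begin{enumerate}
\item The position $x$ of a vertex is listed only for the edge that leaves it in direction $-e_1$, if there is one. So the lists meeting at that vertex end at points among $x,x+e_1,x+e_2$, which are pairwise adjacent.
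\item At a bend, delete the corner point if its predecessor and successor are adjacent.
\item If the list now has even length, modify the middle of its first $20$ steps. If these are parallel to $e_1$, replace two consecutive points $y+e_1,\,y+2e_1$ by the three points $y+e_2,\,y+e_1+e_2,\,y+2e_1+e_2$. If they are parallel to $e_2$, do the same with $e_1$ and $e_2$ exchanged.
\end{enumerate}
Let $C$ be the set of all listed points. Then $n=|C|=O(\mu^{d/(d-1)})$.

\subsection{Analysis of the Reduction}

Each list is an induced path of the adjacency graph on $C$ and has an odd number of points. The only adjacencies between different lists join their end points at a common vertex. So the adjacency graph has maximum degree $3$, and it is the line graph of a triangle-free graph $G'$ obtained from $G$ by subdividing each edge an even number of times. Its cliques are the stars of $G'$. Hence the least number of cliques that partition $C$ is $\tau'=\tau(G')$. The difference $\tau'-\tau(G)$ is half the number of subdivision vertices. Put $k=t+\tau'-\tau(G)$, which we can therefore compute.

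\begin{lemma}\label{lem:cliques}
For a partition of $C$ into $k'$ nonempty clusters, the sum of squared distances to the cluster means is at least $(n-k')/2+(\tau'-k')/16$. If all clusters are cliques, it equals $(n-k')/2$.
\end{lemma}

\begin{proof}
The cost of a cluster of $j$ points is $1/j$ times the sum of the squared distances over its unordered pairs. For a clique this is $(j-1)/2$. With $b\ge1$ nonadjacent pairs it is at least $(j-1)/2+b/j$. We have $b/j\ge j/16$: for $j\le4$ this follows from $b\ge1$, and for $j\ge5$ the degree bound gives $b\ge j(j-4)/2$. So if $j^*$ points lie in clusters that are not cliques, the total is at least $(n-k')/2+j^*/16$. Breaking those clusters into single points shows that $\tau'\le k'+j^*$.
\end{proof}

For $k$-means, the optimum is thus $(n-k)/2$ in the satisfiable case, and at least $(n-k)/2+\Omega(\eta\mu)$ in the other case. For SOS-FL with $f=9/16$, the optimum is exactly $n/2+\tau'/16$, so it has an additive gap $\Omega(\eta\mu)$ as well. Rounding $\sqrt3$ to $O(\log n)$ bits makes the coordinates rational and changes the optima by $o(1)$. In both problems the optimum is $O(n)$. Hence a $(1+\eps)$-approximation distinguishes the two cases for a suitable $\eps=\Theta(\eta\mu^{-1/(d-1)})$. This proves the last theorem.

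\begin{theorem}\label{th:lb}
For every $d\ge2$ and $\eta>0$ there is a constant $K$ with the following property. If continuous $k$-means or SOS-FL in $\R^d$ has a $(1+\eps)$-approximation scheme with running time $2^{\kappa/\eps^{d-1}}n^{O(1)}$, then $\eta$-Gap-3SAT can be solved in time $2^{K\kappa\mu}\mu^{O(1)}$. In particular, under Gap-ETH the exponent $O(1/\eps^{d-1})$ in Theorems~\ref{th:fl} and~\ref{th:km} is optimal for these two problems, up to a constant factor.
\end{theorem}

\end{document}
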